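\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Typical Number of Nash Equilibria in Random Games with Many Players}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the number of Nash equilibria, pure or mixed, of a game with $n$ players, $m$ actions per player and independent random payoffs. For Gaussian payoffs, McLennan \cite{mclennan} gave a formula for the mean of this number.

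We determine its typical value when $m$ is fixed and $n\to\infty$. Up to a factor $1+o(1)$ it is given by an explicit expression, which is the same for every log-concave payoff distribution. In the Gaussian case we also prove a central limit theorem, and we find the threshold at which the mean stops being typical. The ratio of the count to its mean tends to one if $m\le(\pi^2/4-\epsilon)^n$, and to zero if $m\ge(\pi^2/4+\epsilon)^n$.
\end{abstract}

\section{Introduction}

Every finite game has a Nash equilibrium, but the use of equilibria as predictions depends on how many there are. The largest possible number is enormous. McKelvey and McLennan \cite{mm} showed that the number of regular totally mixed equilibria can reach the multihomogeneous B\'ezout bound, which for $n$ players with a fixed number $m$ of actions is $n^{n(m-1)}e^{O(n)}$. To see whether such multiplicity is common, one draws the payoffs at random.

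For pure equilibria the answer is well understood. With i.i.d.\ continuous payoffs their number converges to a Poisson variable of mean one as $n\to\infty$ \cite{agg,rs}, and there are limit theorems when the payoffs are correlated or have ties \cite{rs,acsz}. For mixed equilibria the literature has concentrated on the mean. McLennan \cite{mclennan-roots,mclennan} expressed it, for Gaussian payoffs, through expected absolute determinants, and showed that it grows very rapidly with the size of the game. McLennan and Berg \cite{mb} found its exponential growth rate for two players with many actions.

A large mean may be produced by rare games, and so need not describe a typical one. Indeed, for two players the replica computations of Berg and Weigt \cite{bw} and Berg \cite{berg} predict that the typical count is exponentially smaller than the mean. The extension to several players is raised at the end of \cite{bw}. Here we determine the typical count in games with many players, and decide when it agrees with the mean. To our knowledge, no limit theorem for the total number of equilibria was previously known in this regime, even for $m=2$.

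The model is as follows. Each player $i\in[n]$ has the action set $[m]$, where $n\ge3$ and $m\ge2$. The $nm^n$ payoffs $G_i(a)$, $a\in[m]^n$, are i.i.d. We call the game \emph{Gaussian} if they are standard normal. Let $\N$ be the number of Nash equilibria, and let $\N_{tm}$ be the number of totally mixed ones.

Let $\Phi$ be the distribution function of a standard normal variable $Z$. For $1\le k\le m$ put
\[
\gamma(k)=\E\big[\Phi(Z/\sqrt k)^{m-k}\big],\qquad
w(k)=\binom mk\frac{\sqrt\pi\,\gamma(k)}{2^{3(k-1)/2}\,\Gamma(k/2)},
\]
and set $w(0)=0$. For nonnegative integers $d=(d_1,\dots,d_n)$, let $J_d$ be the square matrix with vanishing diagonal blocks of sizes $d_1,\dots,d_n$ and independent standard normal entries elsewhere. Write $\Delta(d)=\E|\det J_d|$, with $\Delta(0)=1$. In this notation McLennan's formula reads as follows.

\begin{theorem}[\cite{mclennan}]\label{thm:mclennan}
For the Gaussian game,
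\begin{equation}\label{eq:mean}
\E\N=\sum_{k\in[m]^n}\Delta(k_1-1,\dots,k_n-1)\prod_{i=1}^nw(k_i).
\end{equation}
\end{theorem}

Our first result gives the typical count when $m$ is fixed. Put
\[
D_0=n(m-1),\qquad a_1=\frac{w(m-1)}{w(m)},\qquad a_2=\frac{w(m-2)}{w(m)},
\]
and define
\begin{align*}
Z^{tm}_{n,m}&=\sqrt2\,e^{-(m-1)/2}\,w(m)^n\,(D_0/e)^{D_0/2},\\
Z_{n,m}&=Z^{tm}_{n,m}\exp\left(a_1\sqrt{\frac n{m-1}}+\frac{2a_2-a_1^2}{2(m-1)}+\frac{a_1^2}{4(m-1)^2}\right).
\end{align*}

\begin{theorem}\label{thm:lln}
Fix $m\ge2$, and let the payoffs be i.i.d.\ with a fixed log-concave density. As $n\to\infty$,
\[
\N/Z_{n,m}\to1\qquad\text{and}\qquad \N_{tm}/Z^{tm}_{n,m}\to1
\]
in $L^1$, and hence in probability.
\end{theorem}

The theorem covers uniform, exponential, Gumbel and Gaussian payoffs. For instance, with probability tending to one a game with two actions per player has
\[
(1+o(1))\,\sqrt2\,\Big(\frac{\pi n}{8e}\Big)^{n/2}\exp\Big(\sqrt{\frac{8n}{\pi}}-\frac2\pi-\frac12\Big)
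\]
equilibria. For every $m$, the typical count is the square root of the McKelvey--McLennan bound up to a factor $e^{O(n)}$.

Our second result allows $m$ to be arbitrary, and shows that the mean is typical only if there are enough players.

\begin{theorem}\label{thm:threshold}
For each $\epsilon\in(0,1)$ there are $C,c>0$ such that the following hold for the Gaussian game, for all $n\ge3$ and $m\ge2$.
\begin{enumerate}
\item[(i)] If $m\le(\pi^2/4-\epsilon)^n$, then $\E|\N/\E\N-1|\le Ce^{-cn}$.
\item[(ii)] With $\theta=m\,(\pi^2/4+\epsilon)^{-n}$, we have $\P(\N>e^{-c\theta}\,\E\N)\le Ce^{-c\theta}$.
\end{enumerate}
\end{theorem}

Thus, as $m\to\infty$, the limit in probability of $\N/\E\N$ changes from $0$ to $1$ when the number of players passes $(1+o(1))\log m/\log(\pi^2/4)$. We do not determine the critical window, or the typical count in regime (ii).

Finally, we identify the fluctuations. They are Gaussian, and exponentially small relative to the mean.

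\begin{theorem}\label{thm:clt}
Fix $m\ge2$ and consider the Gaussian game. There are numbers $\sigma_n$ such that, as $n\to\infty$,
\[
\frac1{\sigma_n}\Big(\frac{\N}{\E\N}-1\Big)\Rightarrow N(0,1),\qquad
\sigma_n^{2/n}\to\tau:=\frac1m+\frac{4(m-1)}{\pi^2m}.
\]
\end{theorem}

\subsection{Methods}

We use the second moment method with the Kac--Rice formula. The scheme of splitting pairs of zeros by their overlap, and then comparing two correlated Jacobians with independent ones, was developed for spin glasses by Subag \cite{subag} and Subag and Zeitouni \cite{sz}. It was carried over to non-gradient vector fields by Kivimae \cite{kivimae}, and to systems of independent polynomials on a sphere by Subag \cite{subag-poly}.

A game differs from these models in two ways. Its equilibria lie on exponentially many faces and are subject to inequalities. In addition, mixed strategies are nonnegative vectors, so that for large $m$ two typical ones have overlap close to $2/\pi$ rather than to zero. The payoffs at two typical profiles then have correlation roughly $\rho=(2/\pi)^n$, and the threshold in Theorem \ref{thm:threshold} is the point at which $m\rho^2$ ceases to be small.

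We decouple the two Jacobians one row at a time, in the manner of Lindeberg. By symmetry, each step has a cost of second order in $\rho$. The argument uses no spectral information, which is why it is uniform in $m$ and extends to non-Gaussian payoffs. Above the threshold we show that a game with a planted equilibrium can be distinguished from a random game. This use of planting is familiar from random constraint satisfaction problems \cite{ac}. The central limit theorem holds because the second Wiener chaos dominates, as it does for excursion sets of random eigenfunctions \cite{mw}.

\subsection{Structure}

Section \ref{sec:outline} states the main lemmas and deduces Theorem \ref{thm:threshold} from them. The lemmas concerning one equilibrium are proved in Section \ref{sec:one}, and those concerning pairs in Section \ref{sec:two}. Section \ref{sec:mean} computes the asymptotics of \eqref{eq:mean}. Theorems \ref{thm:lln} and \ref{thm:clt} are proved in Sections \ref{sec:lln} and \ref{sec:clt}. The Kac--Rice formulas are derived in Appendix \ref{app:KR}.

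\subsection{Notation}

We normalize mixed strategies in $\ell^2$. A profile is thus a tuple $x=(x_1,\dots,x_n)$ of unit vectors in $\R^m$ with nonnegative entries. Let $S_i$ be the support of $x_i$, and put
\[
k_i=|S_i|,\qquad d_i=k_i-1,\qquad D=\sum_id_i.
\]
The profiles with given supports form a \emph{face}, which is an open subset of a product of spheres and has dimension $D$. Its tangent space at $x$ is $\bigoplus_jT_j$, where $T_j$ consists of the vectors supported on $S_j$ and orthogonal to $x_j$.

We view $G_i$ as an $m\times m^{n-1}$ matrix and set
\[
X_i=\bigotimes_{j\ne i}x_j,\qquad g_i=G_iX_i\in\R^m.
\]
The derivative $V_i:\bigoplus_{j\neq i}T_j\to\R^{m^{n-1}}$ of $X_i$ is an isometry, with range orthogonal to $X_i$. Let $H_i$ be the space of vectors supported on $S_i$ whose entries sum to zero. Let $\mathcal C_i\subset H_i^\perp$ be the convex cone of vectors all of whose entries in $S_i$ are maximal. Then $x$ is an equilibrium if and only if $g_i\in\mathcal C_i$ for all $i$. The Jacobian $J$ of the equations $g_i\in H_i^\perp$ is the $D\times D$ matrix with rows $e^TG_iV_i$, extended by zero on $T_i$, where $e$ runs through an orthonormal basis of $H_i$.

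Objects attached to a second profile $x'$ carry a prime. We put
\[
r_j=\ip{x_j}{x_j'}\in[0,1],\qquad \bar r=\frac1n\sum_jr_j=1-\frac{|x-x'|^2}{2n},\qquad \rho_i=\prod_{j\ne i}r_j,
\]
and let $\rho$ be the product of the $n-3$ largest of the $r_j$. The matrix $[X_i,V_i]^T[X_i',V_i']$ consists of $n\times n$ blocks, each of norm at most $\rho$. From this and the AM--GM inequality,
\begin{equation}\label{eq:rho}
\big\|[X_i,V_i]^T[X_i',V_i']\big\|_{\op}\le n\rho,\qquad \rho_i\le\rho\le e^3\,\bar r^{\,n-3}.
\end{equation}

We write $\|\cdot\|$ for the Frobenius norm, $\one$ for the all-ones vector, and $\varphi_j$ for the standard Gaussian density on $\R^j$. The constants $C,c>0$ may change from line to line. In Sections \ref{sec:outline}--\ref{sec:two} they may depend on the parameters $\epsilon$ and $\kappa$, but not on $n$ or $m$ unless we say so. From Section \ref{sec:mean} on they may also depend on $m$ and on the payoff distribution. The game is Gaussian unless stated otherwise.

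\section{Outline of the Proof of Theorem \ref{thm:threshold}}\label{sec:outline}

Define the \emph{planted law} $\P_*$ of a pair $(G,x)$ by
\[
\E_*\psi(G,x)=\frac1{\E\N}\,\E\sum_{x\text{ equilibrium}}\psi(G,x).
\]
Under $\P_*$ the law of $G$ has density $\N/\E\N$ with respect to $\P$. Let $p_\varrho$ be the joint density of two standard Gaussian vectors in $\R^m$ with cross-covariance $\varrho I$. Write $g=(g_i)_i$, and set
\begin{equation}\label{eq:K}
K=\frac{\E\big[|\det J|\,|\det J'|\;\big|\;g,g'\big]}{\Delta(d)\Delta(d')}\prod_{i=1}^n\frac{p_{\rho_i}(g_i,g_i')}{\varphi_m(g_i)\varphi_m(g_i')}.
\end{equation}
The following lemma is proved in Appendix \ref{app:KR}.

\begin{lemma}\label{lem:KR}
Under $\P_*$, the vector $k$ of support sizes has probability proportional to its term in \eqref{eq:mean}. Given $k$, the triples $(S_i,x_i,g_i)$ are independent, and $S_i$ is uniform. Given $S_i$, the vector $x_i$ is uniform among strategies with this support, and $g_i$ is an independent standard Gaussian vector in $H_i^\perp$ conditioned to lie in $\mathcal C_i$. Given $(x,g)$, the matrix $J$ has the law of $J_d$ tilted by $|\det J_d|$. Given $(x,g,J)$, the game $G$ has its usual conditional Gaussian law.

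Moreover, for $\psi\ge0$, the sum over ordered pairs of distinct equilibria satisfies
\[
\E\sum_{x\ne x'}\psi(x,g,x',g')=(\E\N)^2\;\E_*^{\otimes2}\big[\psi K;\ \max_i\rho_i<1\big].
\]
\end{lemma}

Since $\mathcal C_i$ is a cone invariant under translation by $\R\one$, under $\P_*$ and given $x$ we have
\begin{equation}\label{eq:glaw}
|g_i|^2\sim\chi^2_{m-d_i},\qquad \ip{g_i}{\one}\sim N(0,m).
\end{equation}

The next two lemmas, proved in Section \ref{sec:one}, describe a planted equilibrium. We fix $\kappa\in(0,1/20)$.

\begin{lemma}\label{lem:support}
We have $\E\N=n^{D_0/2}e^{O(nm)}$. For $n\ge n_0(\kappa)$ and every $i$,
\begin{equation}\label{eq:support}
\P_*\big(D<(1-\kappa^2)D_0\big)\le n^{-cnm},\qquad \P_*\big(k_i\le(1-\kappa)m,\ D\ge D_0/2\big)\le e^{-m}.
\end{equation}
For fixed $n\ge3$ we have $\P_*(\min_ik_i\le cm)\le Ce^{-cm}$, with constants depending on $n$.
\end{lemma}

Put $\eta_0=e^{-(nm)^2}$ and $\eta=\eta_0^{nm}$. Call an equilibrium \emph{good} if all its positive coordinates are at least $\eta_0$ and
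\[
D\ge(1-\kappa^2)D_0,\qquad |\det J|\ge\eta_0,\qquad \|G\|\le1/\eta_0.
\]

\begin{lemma}\label{lem:good}
For $n\ge n_0(\kappa)$ we have $\P_*(x\text{ is not good})\le n^{-cnm}$. In any game, distinct good equilibria satisfy $|x-x'|\ge\eta$.
\end{lemma}

The remaining three lemmas concern pairs, and are proved in Section \ref{sec:two}. The first is the decoupling estimate.

\begin{lemma}\label{lem:K}
There is an absolute constant $C$ such that, if $n\rho\le1/10$,
\begin{equation}\label{eq:Kfar}
\log K\le2\rho\sum_i|\ip{g_i}{g_i'}|+Cn^2\rho^2\sum_i\big(m+|g_i|^2+|g_i'|^2\big).
\end{equation}
Whenever $\max_i\rho_i<1$,
\begin{equation}\label{eq:Knear}
\E_*^{\otimes2}[K\mid x,x']\le C^{nm}\prod_i(1-\rho_i^2)^{-d_i'/2}.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:near}
Let $\delta\in(0,1/2)$ and $n\ge n_0(\delta)$. Let $x$ be any profile, and let $x'$ be uniform on a face of dimension $D'\ge D_0/2$. Then both
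\[
\P(\bar r\ge1-\delta)\qquad\text{and}\qquad
\E\Big[\prod_i(1-\rho_i^2)^{-d_i'/2};\ \bar r\ge1-\delta,\ |x-x'|\ge\eta\Big]
\]
are at most $(C\delta^{1/10})^{nm}$, where $C$ is absolute.
\end{lemma}

\begin{lemma}\label{lem:overlap}
There is $m_0=m_0(\kappa)$ with the following property. Put $q=0.96$ if $m\le m_0$, and $q=2/\pi+6\kappa$ otherwise. If $D,D'\ge(1-\kappa^2)D_0$, then
\[
\P_*^{\otimes2}(\bar r>q\mid k,k')\le e^{-cnm}.
\]
\end{lemma}

By Lemmas \ref{lem:KR}, \ref{lem:good}, \ref{lem:K} and \ref{lem:near}, we can fix an absolute $\delta\in(0,1/100)$ such that, for large $n$,
\begin{equation}\label{eq:nearpairs}
\begin{gathered}
\E\,\#\{x\ne x'\text{ good}:\bar r\ge1-\delta\}\le e^{-nm}(\E\N)^2,\\
\P_*^{\otimes2}(\bar r\ge1-\delta,\ D'\ge D_0/2)\le e^{-nm}.
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:threshold}(i)]
We may assume that $n$ is large. Choose $\kappa$ so that $(2/\pi+6\kappa)^2(\pi^2/4-\epsilon)<1$. Then $q^n\sqrt m\le e^{-cn}$ in both cases of Lemma \ref{lem:overlap}. Let $\tilde\N$ count the good equilibria for which
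\begin{equation}\label{eq:gbound}
\|g_i\|_\infty\le2n,\qquad|\ip{g_i}{\one}|\le n\sqrt m\qquad\text{for all }i.
\end{equation}

We first check that few equilibria are discarded. Given $S_i$, the $\P_*$-mean of $g_i$ is constant on $S_i$ and on its complement, and has squared norm at most $m-k_i+1$ by \eqref{eq:glaw}. Its entries are therefore bounded by $\max(\sqrt2,\sqrt{m/k_i})$. This is at most $n$ unless $k_i<m/n^2$. The latter event forces $m>n^2$, and is controlled by \eqref{eq:support}. A standard Gaussian vector conditioned on a convex set satisfies the Gaussian concentration inequality \cite{ledoux}, so each entry of $g_i$ deviates from its mean by more than $n$ with probability at most $2e^{-n^2/2}$. Since $m\le e^n$, it follows with \eqref{eq:glaw} and Lemma \ref{lem:good} that
\begin{equation}\label{eq:first}
\E\tilde\N\ge(1-e^{-n})\,\E\N.
\end{equation}

Next we bound $\E\tilde\N^2/(\E\N)^2$. The diagonal contributes at most $1/\E\N\le e^{-n}$, and pairs with $\bar r\ge1-\delta$ contribute at most $e^{-nm}$. If $q<\bar r<1-\delta$, then \eqref{eq:rho}, \eqref{eq:Kfar} and \eqref{eq:gbound} give $\log K\le n^Cm(1-\delta)^n=o(nm)$. By Lemma \ref{lem:overlap}, these pairs contribute at most $e^{-cnm}$.

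If $\bar r\le q$, the same estimates give
\[
K\le(1+e^{-cn})\prod_i\exp\big(Cq^n|\ip{g_i}{g_i'}|\big).
\]
Condition on $k$, $k'$ and the unordered entries of each $g_i$ and $g_i'$, which we take to satisfy \eqref{eq:gbound}. The variables $\ip{g_i}{g_i'}$ are then independent, and each is a function of a uniform permutation of $[m]$. This function has mean at most $n^2$ in absolute value, and changes by at most $16n^2$ under a transposition. By Azuma's inequality its sub-Gaussian norm is $O(n^2\sqrt m)$. Each factor in the product thus has expectation $1+O(q^nn^2\sqrt m)$, and these pairs contribute at most $1+e^{-cn}$.

We conclude that $\E\tilde\N^2\le(1+e^{-cn})(\E\N)^2$. Together with \eqref{eq:first}, this gives $\E(\tilde\N/\E\N-1)^2\le e^{-cn}$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}(ii)]
We may assume that $\theta$ is large, so that $m\ge2^n$. Let $u=\one/\sqrt m$, and consider the statistic
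\[
W=|G_1u^{\otimes(n-1)}|^2,
\]
which has law $\chi^2_m$ under $\P$. We will show that it is smaller under $\P_*$.

Let $a=\prod_{j\ne1}\ip{x_j}u$. Writing $x_j$ as the normalized absolute value of a Gaussian vector, we see that $\ip{x_j}u^2\ge(2/\pi-\kappa)k_j/m$ except with probability $Ce^{-ck_j}$. Choose $\kappa$ with $(2/\pi-\kappa)(1-\kappa)\ge(\pi^2/4+\epsilon)^{-1/2}$. Apply \eqref{eq:support} if $n\ge n_0(\kappa)$, and the last claim of Lemma \ref{lem:support} otherwise. In either case, outside an event of $\P_*$-probability $Ce^{-cm}$,
\begin{equation}\label{eq:shift}
a^2d_1\ge2t,\qquad t:=c\sqrt{\theta m}\le m.
\end{equation}

Given $x$, decompose $u^{\otimes(n-1)}=aX_1+bV_1y+z$, where $y$ is a unit vector and $z$ is orthogonal to $X_1$ and to the range of $V_1$. Let $\zeta$ be the projection of $G_1V_1y$ onto $H_1$. Changing $\zeta$ changes $J$ by a matrix of rank one, so $\det J$ is affine in $\zeta$ when the other components of $J$ are fixed. Under $\P_*$, the conditional density of $\zeta$ with respect to the Gaussian measure is therefore the absolute value of an affine function, normalized in $L^1$. Its $L^2$ norm is bounded by an absolute constant.

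If $\zeta$ were Gaussian, $G_1u^{\otimes(n-1)}$ would be $ag_1+\sqrt{1-a^2}\,\xi$, with $\xi$ an independent standard Gaussian vector. The law of its norm depends only on $|g_1|$. By \eqref{eq:glaw}, $W$ would then be an independent sum $\chi^2_{m-d_1}+(1-a^2)\chi^2_{d_1}$, which has mean $m-a^2d_1$. The inequalities of Cauchy--Schwarz and Bernstein, with \eqref{eq:shift}, now give
\[
\P_*(W\ge m-t)\le Ce^{-c_1\theta},\qquad \P(W<m-t)\le Ce^{-c_1\theta}
\]
for some $c_1>0$. By Markov's inequality,
\[
\P\big(\N>e^{-c_1\theta/2}\,\E\N\big)\le\P(W<m-t)+e^{c_1\theta/2}\,\P_*(W\ge m-t)\le Ce^{-c_1\theta/2}.\qedhere
\]
\end{proof}

\section{Proofs of Lemmas \ref{lem:support} and \ref{lem:good}}\label{sec:one}

We begin by estimating the gain from adding one action to a support. Let $e_i$ be the $i$-th coordinate vector.

\begin{lemma}\label{lem:grow}
If $D\ge1$, then $\Delta(d+e_i)\ge\sqrt{2/\pi}\,(D-2d_i)D^{-1/2}\Delta(d)$.
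\end{lemma}

\begin{proof}
Let $I$ be the set of indices outside block $i$, and let $M$ be the $I\times I$ submatrix of the cofactor matrix of $J_d$. The matrix $J_{d+e_i}$ is obtained by bordering $J_d$ with two independent Gaussian vectors $\xi,\xi'\in\R^I$ and a zero corner. By the singular value decomposition of $M$ and Jensen's inequality,
\[
\Delta(d+e_i)=\E|\xi^TM\xi'|=\sqrt{2/\pi}\;\E|M\xi'|\ge\frac2\pi\,\E\|M\|.
\]
Add the Laplace expansions of $\det J_d$ along the rows in $I$, and subtract those along the columns of block $i$. Since the diagonal block vanishes, this gives
\[
(D-2d_i)\det J_d=\sum_{l,h\in I}(J_d)_{lh}M_{lh}.
\]
Each row of $J_d$ is independent of its cofactors. Writing $M_l$ for the rows of $M$, we obtain $(D-2d_i)\Delta(d)\le\sqrt{2/\pi}\sum_l\E|M_l|\le\sqrt{2D/\pi}\;\E\|M\|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:support}]
Call the term of \eqref{eq:mean} indexed by $k$ the \emph{weight} of $k$. Since $2^{-m}\le\gamma(k_i)\le1$, Stirling's formula gives
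\begin{equation}\label{eq:w}
w(k_i)=e^{O(m)}m^{-d_i/2}.
\end{equation}
As $\Delta(d)\le\sqrt{D!}$, the weight of $k$ is at most $e^{O(nm)}n^{D/2}$.

For a lower bound, start from $d=(1,1,0,\dots,0)$, where $\Delta(d)=2/\pi$, and repeatedly increase a smallest coordinate. At each step $D-2d_i\ge D/3$. Lemma \ref{lem:grow} therefore gives $\Delta(m-1,\dots,m-1)\ge c^{D_0}\sqrt{D_0!}$, so the full support has weight at least $e^{-O(nm)}n^{D_0/2}$. Since there are $m^n$ terms, this proves the estimate for $\E\N$ and the first bound in \eqref{eq:support}.

Now let $D\ge D_0/2$, with $n$ large. By Lemma \ref{lem:grow}, each increase of $k_i$ multiplies $\Delta$ by at least $c\sqrt{nm}$. In view of \eqref{eq:w}, raising $k_i$ to $m$ multiplies the weight by at least $e^{-O(m)}n^{(m-k_i)/2}$. This operation is at most $m$-to-one. The second probability in \eqref{eq:support} is thus at most $e^{O(m)}n^{-\kappa m/2}\le e^{-m}$.

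Finally, fix $n$. For $1\le l<m$, let $v$ have density proportional to $e^{-lv^2/2}\Phi(v)^{m-l}$, and let $h=\Phi'/\Phi$, which is positive and convex. The definition of $\gamma$ and an integration by parts give
\[
\frac{\gamma(l+1)}{\gamma(l)}=\sqrt{\frac{2\pi(l+1)}l}\;\E h(v),\qquad (m-l)\,\E h(v)=l\,\E v.
\]
Hence $w(l+1)/w(l)\ge c\,l^{-1/2}\,\E v$. By Jensen's inequality $h(\E v)\le l\,\E v/(m-l)$, which forces $\E v\to\infty$ as $l/m\to0$.

If $D\ge2$, increasing a smallest $k_i$ multiplies $\Delta$ by at least $c\sqrt D\ge c\sqrt{k_i}$. There is therefore $\alpha\in(0,1/4)$ such that this step at least doubles the weight whenever $\min_ik_i\le2\alpha m$. If $\min_ik_i\le\alpha m$, we can take $\lfloor\alpha m\rfloor$ such steps, so $k$ has weight at most $2^{-\lfloor\alpha m\rfloor}\E\N$. The terms with $D=1$ vanish. The term with $D=0$ equals $1$, which for large $m$ is less than the weight of $(2,2,1,\dots,1)$. Summing over the at most $m^n$ terms completes the proof.
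\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:good}]
The condition on $D$ is covered by Lemma \ref{lem:support}. Some positive coordinate is less than $\eta_0$ with probability at most $Cnm^{3/2}\eta_0$. By Lemma \ref{lem:KR} and \eqref{eq:w}, the expected number of equilibria with $|\det J|<\eta_0$ is at most $\eta_0e^{O(nm)}$. Lastly, $\N\le(2n)^{nm}$ almost surely (see Appendix \ref{app:KR}), so
\begin{equation}\label{eq:largeG}
\E[\N;\ \|G\|>1/\eta_0]\le(2n)^{nm}\,nm^n\,\eta_0^2.
\end{equation}
Since $\E\N\ge1$, the first claim follows.

Two good equilibria with different supports are at distance at least $\eta_0$. Suppose they have the same supports, and join them by a unit-speed geodesic of length $\ell$, where $0<\ell\le\frac\pi2|x-x'|$. Let $F$ be the map whose components are the projections of the $g_i$ onto the $H_i$. It vanishes at both ends of the geodesic, and along it $|F''|\le n\|G\|\le n/\eta_0$. Since $\|J\|_{\op}\le\|G\|$, the least singular value of $J$ is at least $\eta_0^D$. Taylor's formula gives $\eta_0^D\ell\le n\ell^2/(2\eta_0)$, whence $|x-x'|\ge\eta_0^{D+1}/n\ge\eta$.
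\end{proof}

\section{Proofs of Lemmas \ref{lem:K}, \ref{lem:near} and \ref{lem:overlap}}\label{sec:two}

The decoupling rests on a scalar inequality.

\begin{lemma}\label{lem:scalar}
Let $Y,Y'$ be jointly Gaussian, with means $\mu,\mu'$, variances at most $1$ and covariance $\beta$. Then
\[
\E|YY'|\le\frac2\pi\,e^{C(\mu^2+\mu'^2+\beta^2)}\qquad\text{and}\qquad\E|YY'|\le Ce^{(\mu^2+\mu'^2)/8}.
\]
\end{lemma}

\begin{proof}
Adding independent centered noise to $Y$ and $Y'$ increases $\E|YY'|$, so we may take both variances equal to $1$. The Cauchy--Schwarz bound $\sqrt{(1+\mu^2)(1+\mu'^2)}$ gives the second inequality. It also gives the first when $(\mu,\mu',\beta)$ lies outside a fixed neighborhood of the origin. Near the origin, $\E|YY'|$ is a smooth function of $(\mu,\mu',\beta)$. It is unchanged when the signs of $(\mu,\beta)$ or of $(\mu',\beta)$ are reversed. Its gradient thus vanishes at the origin, where its value is $2/\pi$.
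\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:K}]
Put $s_i=\sqrt{1-\rho_i^2}$ and
\[
\hat X_i=(X_i'-\rho_iX_i)/s_i,\qquad z_i=(g_i'-\rho_ig_i)/s_i,\qquad z_i'=(g_i-\rho_ig_i')/s_i.
\]
Conditioning on $(g_i,g_i')$ fixes the values $g_i,z_i$ of $G_i$ on the orthonormal vectors $X_i,\hat X_i$. For unit vectors $e\in H_i$ and $e'\in H_i'$, consider the rows $\xi=V_i^TG_i^Te$ of $J$ and $\xi'=V_i'^TG_i^Te'$ of $J'$. Conditionally, $\xi$ has mean $\ip e{z_i}V_i^T\hat X_i$ and covariance at most $I$. The same holds for $\xi'$ with the roles of $x$ and $x'$ exchanged. Their cross-covariance is
\begin{equation}\label{eq:cross}
\ip e{e'}\big(V_i^TV_i'-V_i^T\hat X_i\hat X_i^TV_i'\big).
\end{equation}

By the singular value decomposition, choose orthonormal bases $(e_l)$ of $H_i$ and $(e'_l)$ of $H_i'$ with $\ip{e_l}{e'_h}=0$ for $l\ne h$. The rows of $J$ and $J'$ then fall into conditionally independent pairs $(\xi,\xi')$. If $d_i\ne d_i'$, some rows are left unpaired.

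Fix one pair, and condition on all other rows. Then
\[
|\det J|\,|\det J'|=|\ip\xi v|\,|\ip{\xi'}{v'}|
\]
for fixed vectors $v,v'$. If $\xi$ and $\xi'$ were independent standard Gaussian vectors, the expectation would be $\frac2\pi|v||v'|$. Lemma \ref{lem:scalar} bounds the true expectation by this quantity times a factor which does not depend on $v,v'$. For an unpaired row, use the lemma with $Y'$ independent and standard. Replacing the rows in this way, one pair after another, we arrive at $\Delta(d)\Delta(d')$ multiplied by the product of these factors.

Suppose that $n\rho\le1/10$. By \eqref{eq:rho}, $|V_i^T\hat X_i|\le2n\rho$, and \eqref{eq:cross} has norm at most $3n\rho$. The first inequality of Lemma \ref{lem:scalar} shows that the first factor in \eqref{eq:K} is at most
\[
\exp\Big(Cn^2\rho^2\sum_i(m+|z_i|^2+|z_i'|^2)\Big).
\]
Here $|z_i|,|z_i'|\le2(|g_i|+|g_i'|)$. Moreover,
\[
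\frac{p_{\rho_i}(g_i,g_i')}{\varphi_m(g_i)\varphi_m(g_i')}
=s_i^{-m}\exp\frac{2\rho_i\ip{g_i}{g_i'}-\rho_i^2(|g_i|^2+|g_i'|^2)}{2s_i^2}
\le e^{2\rho|\ip{g_i}{g_i'}|+m\rho^2}.
\]
This proves \eqref{eq:Kfar}.

In general $|V_i^T\hat X_i|\le1$, and $|z_i'|^2\le|g_i|^2+|z_i|^2$ because $z_i'=s_ig_i-\rho_iz_i$. The second inequality of Lemma \ref{lem:scalar} gives
\[
K\le C^{nm}\prod_i\frac{e^{|g_i|^2/8}\,e^{-|z_i|^2/4}}{s_i^{m}\,\varphi_m(g_i')}.
\]
Under $\P_*$, the vector $g_i'$ has density at most $(2\pi)^{d_i'/2}\varphi_m/\gamma(k_i')\le C^m\varphi_m$ on a subspace of dimension $m-d_i'$. The integral of $e^{-|z_i|^2/4}$ over this subspace is at most $C^ms_i^{m-d_i'}$. Finally, $\E_*[e^{|g_i|^2/8}\mid x]\le C^m$ by \eqref{eq:glaw}. This proves \eqref{eq:Knear}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:near}]
The variables $t_j=|x_j-x_j'|$ are independent. Comparison with a spherical cap gives $\P(t_j\le s)\le C^ms^{d_j'}$ for all $s>0$, and hence $\E e^{-\lambda t_j^2}\le C^m(m/\lambda)^{d_j'/2}$. Markov's inequality with $\lambda=nm/s^2$ shows that, for $I\subseteq[n]$,
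\begin{equation}\label{eq:ball}
\P\Big(\sum_{j\in I}t_j^2\le s^2\Big)\le C^{nm}(s/\sqrt n)^{\sum_{j\in I}d_j'}.
\end{equation}
The event $\bar r\ge1-\delta$ says that $t:=|x-x'|\le\sqrt{2\delta n}$. Since $D'\ge nm/4$, the first bound follows.

For the second, note that $r_j^2\le e^{-t_j^2}$, so that $1-\rho_j^2\ge\frac12\min(1,t^2-t_j^2)$. Suppose that $t_i$ is the largest of the $t_j$. Then $t^2-t_j^2\ge t^2/2$ for all $j\ne i$. For integers $a,b\ge0$, put $T=2^{-a}\sqrt{2\delta n}$ and $\hat T=\min(1,T)$, and consider the event
\[
T/2<t\le T,\qquad 2^{-b-1}T<(t^2-t_i^2)^{1/2}\le2^{-b}T.
\]
On this event the integrand is at most $C^{nm}\hat T^{-D'}2^{bd_i'}$. By independence and \eqref{eq:ball}, the event has probability at most $C^{nm}\hat T^{d_i'}(2^{-b}T/\sqrt n)^{D'-d_i'}$. For large $n$ we have $T/\hat T\le\sqrt{2\delta n}$, $D'-2d_i'\ge1$ and $D'-d_i'\ge nm/5$. The product of the two bounds is therefore at most $C^{nm}2^{-b}(2\delta)^{nm/10}$. It remains to sum over $i$, over $b$, and over the $O((nm)^3)$ values of $a$ for which $T\ge\eta$.
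\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:overlap}]
Given $k,k'$, the $r_j$ are independent. The mean of $x_j$ is a multiple of $\one$, and
\[
\E\|x_j\|_1=\sqrt{2/\pi}\;\frac{k_j}{\E\chi_{k_j}}=\sqrt{2/\pi}\;\E\chi_{k_j+1}\le\sqrt{2(m+1)/\pi}.
\]
Hence $\E r_j\le2(m+1)/(\pi m)\le3/\pi<0.96$. For bounded $m$, the claim follows from Hoeffding's inequality.

For large $m$, note that all but $2\kappa n$ players have $k_j,k_j'\ge(1-\kappa)m$. For such a player, write $x_j$ and $x_j'$ as the normalized absolute values of independent Gaussian vectors $\xi,\xi'\in\R^m$ restricted to $S_j$ and $S_j'$. Then
\[
r_j\le\frac{\sum_{b=1}^m|\xi_b\xi'_b|}{|\xi_{S_j}|\,|\xi'_{S_j'}|}\le\frac{2/\pi+\kappa}{1-2\kappa}\le\frac2\pi+3\kappa,
\]
except with probability $3e^{-cm}$. The probability of more than $\kappa n$ such exceptions is at most $2^n(3e^{-cm})^{\kappa n}$, which has the required form once $m>m_0(\kappa)$. Otherwise $\bar r\le2/\pi+6\kappa$.
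\end{proof}

\section{Gaussian Matrices with Vanishing Diagonal Blocks}\label{sec:mean}

From now on $m$ is fixed. In this section we prove the following.

\begin{proposition}\label{prop:mean}
For the Gaussian game, $\E\N\sim Z_{n,m}$ and $\E\N_{tm}\sim Z^{tm}_{n,m}$ as $n\to\infty$.
\end{proposition}

The expected absolute determinant of a $D\times D$ matrix of independent standard normal variables is
\[
\Gamma_D=\prod_{r=1}^D\E\chi_r=\frac{2^{D/2}}{\sqrt\pi}\,\Gamma\Big(\frac{D+1}2\Big)\sim\sqrt2\,(D/e)^{D/2}.
\]

\begin{lemma}\label{lem:det}
As $D\to\infty$, uniformly over $d$ with $\max_id_i<m$,
\[
\Delta(d)/\Gamma_D=\exp\Big(-\frac1{2D}\sum_id_i^2\Big)+o(1).
\]
\end{lemma}

\begin{proof}
Discard the empty blocks. Let $\Delta_i$ be the expected absolute determinant when only the first $i$ diagonal blocks are set to zero, so that $\Delta_0=\Gamma_D$. Let $A$ consist of the first $\ell=d_1+\dots+d_{i-1}$ rows of $J_d$, and suppose that $r=D-\ell\ge2m$. Let $\tilde\E$ denote expectation tilted by $\vol(A)=\det(AA^T)^{1/2}$. Given $A$, let $P$ be the projection onto $\ker A$, and let $u$ be a uniform unit vector in $\ker A$. We claim that for $h>\ell$,
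\begin{equation}\label{eq:deloc}
\tilde\E u_h^2=1/D+O(r^{-2}),\qquad\tilde\E u_h^4=O(r^{-2}).
\end{equation}

For any $h\in[D]$, let $a$ be the $h$-th column of $A$, let $B$ consist of the other columns, and put $\omega=a^T(BB^T)^{-1}a$. Then $P_{hh}=(1+\omega)^{-1}$ and $\vol(A)=\vol(B)\sqrt{1+\omega}$. If $\E'$ denotes expectation tilted by $\vol(B)$, Jensen's inequality gives
\[
\tilde\E P_{hh}=\frac{\E'(1+\omega)^{-1/2}}{\E'(1+\omega)^{1/2}}\ge\frac1{1+\E'\omega},\qquad \E'\omega\le\E'\Tr(BB^T)^{-1}.
\]
We now use the negative second moment identity $\Tr(BB^T)^{-1}=\sum_lR_l^{-2}$ (see \cite{tv}), where $R_l$ is the distance from the $l$-th row of $B$ to the span of the others. Given the other rows, $\vol(B)$ is proportional to $R_l$. Since a row has at most $m-1$ zero entries, $R_l$ stochastically dominates $\chi_{r-m+1}$. Therefore
\[
\E'R_l^{-2}\le\frac{\E\chi_{r-m+1}^{-1}}{\E\chi_{r-m+1}}=\frac1{r-m},
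\]
and so $\tilde\E P_{hh}\ge(r-m)/D$ for every $h$.

The law of $A$ is invariant under rotations of the last $r$ coordinates, and $\Tr P=r$. The lower bound just proved thus implies $\tilde\E P_{hh}\le r/D+m/r$ for $h>\ell$. As $\tilde\E u_h^2=\tilde\E P_{hh}/r$, this is the first part of \eqref{eq:deloc}. The same invariance gives $\tilde\E u_h^4\le3/r^2$.

Let $\Pi$ be the coordinate projection onto block $i$. The rows of this block, projected onto $\ker A$, are independent Gaussian vectors with covariance $P(I-\Pi)P$. Without the zeros their covariance would be $P$. By the polar decomposition of a Gaussian matrix,
\[
\Delta_i/\Delta_{i-1}=\tilde\E\det(I-U^T\Pi U)^{1/2},
\]
where $U$ is a uniform orthonormal $d_i$-frame in $\ker A$. For $0\le M\le I$ we have $\det(I-M)^{1/2}=1-\frac12\Tr M+O((\Tr M)^2)$. It follows from \eqref{eq:deloc} that
\[
\Delta_i/\Delta_{i-1}=1-\frac{d_i^2}{2D}+O(r^{-2}).
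\]

Multiply these ratios over the blocks with $r\ge\log D$. The values of $r$ are distinct, so the errors sum to $o(1)$. The remaining diagonal blocks contain at most $m\log D$ entries. By the permutation expansion, setting them to zero changes the determinant by at most $(m\log D\,(D-1)!)^{1/2}$ in $L^2$. This is $o(\Gamma_D)$, since $\Gamma_D^2\asymp D!/\sqrt D$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mean}]
We have $\E\N_{tm}=w(m)^n\Delta(m-1,\dots,m-1)$, so the second claim follows from Lemma \ref{lem:det}.

For the first, put $s=D_0-D$ and write $\Gamma_D/\Gamma_{D_0}=D_0^{-s/2}\beta_s$. The standard bounds $r-\frac12\le(\E\chi_r)^2\le r$ give $\beta_s\le e^{s^2/(2D_0)}\le e^{s/2}$ for all $s$. They also give $\log\beta_s=s^2/(4D_0)+o(1)$ when $s=O(\sqrt n)$. Let $k_1,\dots,k_n$ be i.i.d.\ with
\[
\P(k_i=m-j)=\frac1z\,\frac{w(m-j)}{w(m)}\,D_0^{-j/2},\qquad0\le j<m,
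\]
where $z$ is the normalizing constant. Then \eqref{eq:mean} becomes
\[
\E\N=w(m)^n\,\Gamma_{D_0}\,z^n\;\E\big[\beta_s\Delta(d)/\Gamma_D\big],
\]
and
\[
n\log z=a_1\sqrt{\frac n{m-1}}+\frac{2a_2-a_1^2}{2(m-1)}+o(1).
\]
By Jensen's inequality $\Delta(d)\le\Gamma_D$. Since $\E e^s\le e^{C\sqrt n}$, the event $s>4C\sqrt n$ contributes $o(1)$ to the last expectation. Also $s/\sqrt n\to a_1/\sqrt{m-1}$ in probability. By Lemma \ref{lem:det} and bounded convergence, the expectation tends to $\exp\big(\frac{a_1^2}{4(m-1)^2}-\frac{m-1}2\big)$.
\end{proof}

\section{Proof of Theorem \ref{thm:lln}}\label{sec:lln}

In this section the payoffs have a log-concave density. Increasing affine changes of the payoffs preserve equilibria, so we take them to have mean $0$ and variance $1$. We need a local limit theorem in dimension at most four.

\begin{lemma}\label{lem:local}
Let $\xi$ be a vector of i.i.d.\ payoffs. Let $u_1,\dots,u_j$, $j\le4$, be unit vectors whose Gram matrix lies between $I/2$ and $2I$, and let $p$ be the density of $(\ip{u_l}\xi)_{l\le j}$. Then $p(y)\le Ce^{-c|y|}$. If moreover $\|u_l\|_\infty\le\varepsilon$ for all $l$ and $|\ip{u_l}{u_h}|\le\varepsilon$ for $l\ne h$, then
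\[
|p(y)-\varphi_j(y)|\le C\varepsilon^{1/4}e^{-c|y|}.
\]
\end{lemma}

\begin{proof}
The density $p$ is log-concave. In a fixed dimension, all isotropic log-concave densities lie below one function $Ce^{-c|y|}$ (see \cite{ks}), which gives the first claim.

For the second we may take $\varepsilon$ small. The payoff density has bounded variation and variance one, so its characteristic function satisfies $|\psi(s)|\le(1+cs^2)^{-1/2}$. We have $\hat p(t)=\prod_\alpha\psi(s_\alpha)$, where $s=\sum_lt_lu_l$ satisfies $|s|^2=(1+O(\varepsilon))|t|^2$ and $\|s\|_\infty\le2\varepsilon|t|$. In particular $s_\alpha^2\le|s|^2/20$, and concavity of the logarithm gives $|\hat p(t)|\le(1+c|t|^2)^{-10}$. Taylor expansion of each factor gives $|\hat p(t)-e^{-|t|^2/2}|\le C\varepsilon(1+|t|)^3$. Taking the geometric mean of these bounds and inverting the Fourier transform, we get $\|p-\varphi_j\|_\infty\le C\varepsilon^{1/2}$. A second geometric mean, with the first claim, finishes the proof.
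\end{proof}

Let $\lambda(x)$ and $\lambda_2(x,x')$ be the intensities of equilibria and of pairs of distinct equilibria, with respect to volume on the faces. Let $\lambda_0(x)=\Delta(d)\prod_i(2\pi)^{-d_i/2}\gamma(k_i)$ be the intensity in the Gaussian game. Let $\delta>0$ be a small constant, to be chosen below. Call $x$ \emph{spread} if $\frac1n\sum_j\|x_j\|_\infty<1-\delta$.

\begin{lemma}\label{lem:compare}
With $C$ independent of $\delta$,
\begin{equation}\label{eq:crude}
\lambda(x)\le C^n\lambda_0(x),\qquad\lambda_2(x,x')\le C^n\lambda_0(x)\lambda_0(x')\prod_i(1-\rho_i^2)^{-d_i'/2}.
\end{equation}
Uniformly over spread $x$, we have $\lambda(x)=(1+o(1))\lambda_0(x)$. Uniformly over spread $x,x'$ with $\bar r<1-\delta$, we have $\lambda_2(x,x')\le(1+o(1))\lambda_0(x)\lambda_0(x')$.
\end{lemma}

\begin{proof}
Let $f_{ib}$ be the $b$-th entry of $g_i$. These are independent random functions of $x$. Introduce unknowns $v_i$ and consider the equations $f_{ib}=v_i$, $b\in S_i$. Their Jacobian $\hat J$ in $(x,v)$ has rows $(\nabla f_{ib},-e_i)$, and $|\det\hat J|=|\det J|\prod_i\sqrt{k_i}$. By Lemma \ref{lem:area},
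\begin{equation}\label{eq:lambda}
\lambda(x)=\int_{\R^n}\E\Big[|\det\hat J|\prod_i\prod_{b\in S_i}\delta_0(f_{ib}-v_i)\prod_{b\notin S_i}1\{f_{ib}\le v_i\}\Big]dv,
\end{equation}
where $\delta_0$ is the Dirac mass. The formula for $\lambda_2$ has the product of two such expressions inside the expectation.

We replace the functions $f=f_{ib}$ one at a time. Given all the others, $\det\hat J=\alpha+\beta Y$, where $\alpha,\beta$ are fixed and $Y$ is a derivative of $f$ in a fixed unit direction $y$. The pair $(f,Y)$ consists of the inner products of a row of $G_i$ with the orthonormal vectors $X_i$ and $V_iy$. Let $p$ be its density. Since $\E|\alpha+\beta Z|\asymp|\alpha|+|\beta|$, Lemma \ref{lem:local} gives
\begin{equation}\label{eq:replace}
\int p(f,Y)\,|\alpha+\beta Y|\,dY\le h(f)\;\E|\alpha+\beta Z|,\qquad h(f)=Ce^{-c|f|}.
\end{equation}
Thus \eqref{eq:lambda} can only increase if we replace $\nabla f$ by an independent standard Gaussian vector, and the density of $f$ by $h$. After all replacements,
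\begin{equation}\label{eq:after}
\lambda(x)\le\Delta(d)\prod_i\sqrt{k_i}\int h(v)^{k_i}\Big(\int_{-\infty}^vh\Big)^{m-k_i}dv.
\end{equation}
With $\varphi_1$ in place of $h$, the right side equals $\lambda_0(x)$. This proves the first bound in \eqref{eq:crude}.

If $x$ is spread, the AM--GM inequality shows that all entries of $X_i$ and $V_iy$ are at most $\varepsilon=Cn(1-\delta)^n$ in absolute value. Then \eqref{eq:replace} holds with $h(f)=\varphi_1(f)+C\varepsilon^{1/4}e^{-c|f|}$, and its reverse holds with $h(f)=(\varphi_1(f)-C\varepsilon^{1/4}e^{-c|f|})_+$. Each integral in \eqref{eq:after} is now within $O(\varepsilon^{1/4})$ of its Gaussian value, so $\lambda=(1+O(n\varepsilon^{1/4}))\lambda_0$.

For two points, a replacement step involves $(f,Y,f',Y')$ and the function $|\alpha+\beta Y||\alpha'+\beta'Y'|$. Let $x,x'$ be spread, with $\bar r<1-\delta$. By \eqref{eq:rho}, Lemma \ref{lem:local} applies to the four corresponding vectors. We may therefore replace the two gradients by independent Gaussian vectors, and the density of $(f,f')$ by $h(f)h(f')$, where $h(f)=\varphi_1(f)+C\varepsilon^{1/8}e^{-c|f|}$. This gives the last claim.

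For general $x,x'$, put $s_i=\sqrt{1-\rho_i^2}$ and $z=(f'-\rho_if)/s_i$. Extend the orthonormal linear forms $f,z$ to an orthonormal basis of the span of $f,z,Y,Y'$. The first bound in Lemma \ref{lem:local} shows that we may make the same replacement, with the density of $(f,f')$ replaced by $Cs_i^{-1}e^{-c|(f,z)|}$. This function is at most $Cs_i^{-1}e^{-c|f|-c|f'|}$, and both of its marginals are at most $Ce^{-c|\cdot|}$. For $b\notin S_i\cap S_i'$ we drop the inequality constraints and use these marginals. Each $b\in S_i\cap S_i'$ contributes a factor $s_i^{-1}$. If there is such a $b$, the integration over $(v_i,v_i')$ returns one factor $s_i$. Since $|S_i\cap S_i'|-1\le d_i'$, player $i$ contributes at most $Cs_i^{-d_i'}$. This proves the second bound in \eqref{eq:crude}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lln}]
Let $\mu_n=\int\lambda_0$ be the Gaussian mean, and let $\tilde\N$ count the equilibria which are good and spread.

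A profile which is not spread has $\bar r\ge1-\delta$ with one of the $m^n$ pure profiles. By \eqref{eq:crude} and Lemma \ref{lem:near}, such equilibria with $D\ge D_0/2$ have expected number at most $C^n(C\delta^{1/10})^{nm}\mu_n$. This is $o(\mu_n)$ if $\delta$ is small. Equilibria with small $D$, or with a small positive coordinate, contribute at most $C^nn^{-cn}\mu_n$ by \eqref{eq:crude} and Lemma \ref{lem:good}. Those with $|\det J|<\eta_0$ contribute at most $C^n\eta_0$ by \eqref{eq:lambda}, and \eqref{eq:largeG} still holds. Hence $\E(\N-\tilde\N)=o(\mu_n)$. As $\lambda\sim\lambda_0$ on spread profiles, we also get $\E\tilde\N\sim\mu_n$.

By \eqref{eq:crude} and Lemmas \ref{lem:good} and \ref{lem:near}, pairs of distinct equilibria with $\bar r\ge1-\delta$ contribute $o(\mu_n^2)$ to $\E\tilde\N^2$, again if $\delta$ is small. The other pairs contribute at most $(1+o(1))\mu_n^2$ by Lemma \ref{lem:compare}, and the diagonal contributes $O(\mu_n)$. Thus $\tilde\N/\mu_n\to1$ in $L^2$, and $\N/\mu_n\to1$ in $L^1$.

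The same argument, restricted to the face of totally mixed profiles, applies to $\N_{tm}$. Proposition \ref{prop:mean} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:clt}}\label{sec:clt}

We return to the Gaussian game, and view $G$ as a vector in $\R^{nm^n}$. Put
\[
B=\E_*[GG^T]-I,\qquad Q=\tfrac12(G^TBG-\Tr B),\qquad\sigma_n^2=\E Q^2=\tfrac12\|B\|^2.
\]
Then $Q$ is the projection of $L=\N/\E\N$ onto the second Wiener chaos, and $\E[LQ]=\sigma_n^2$. We also have $\E_*G=0$. Indeed, invariance under relabeling of actions shows that $\E_*G_i$ is a constant array, and $\N$ does not depend on the average of the entries of $G_i$.

Let $\Pi$ be the orthogonal projection $G_i\mapsto G_i(X_iX_i^T+V_iV_i^T)$, and put $Y=\Pi G$. Thus $Y$ records the values and the derivatives of all $g_i$ at $x$. The rank $M$ of $\Pi$ is $O(n^2)$. Under $\P_*$ and given $x$, the component $G-Y$ is an independent standard Gaussian vector in $\ker\Pi$. Therefore
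\begin{equation}\label{eq:B}
\E_*Y=0,\qquad B=\E_*[YY^T-\Pi].
\end{equation}
Given $x$, the variable $|Y|^2$ has law $\chi_M^2$. This is because the conditioning in \eqref{eq:glaw} removes $D$ degrees of freedom, while the tilt by $|\det J|$, which is homogeneous of degree $D$, restores them.

Let $\Sigma=\E[uu^T]$, where $u$ is a uniform strategy with full support. Its diagonal entries are $1/m$ and its other entries are $2/(\pi m)$. If $u'$ is an independent copy of $u$ and $\tau_p=\E\ip u{u'}^p$, then
\[
\tau_2=\Tr\Sigma^2=\tau,\qquad\tau_3<\tau,\qquad\|\Sigma\|_{\op}^2<\tau.
\]
When $D,D'\ge(1-\kappa^2)D_0$, all but $2\kappa^2D_0$ players have full support in both $x$ and $x'$. Since $\kappa$ is arbitrary, Lemmas \ref{lem:KR} and \ref{lem:support} give
\begin{equation}\label{eq:rhomoment}
\E_*^{\otimes2}\rho^p\le\tau_p^{\,n-o(n)},\qquad p=2,3.
\end{equation}

\begin{lemma}\label{lem:B}
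We have $\sigma_n^{2/n}\to\tau$ and $\|B\|_{\op}=o(\sigma_n)$.
\end{lemma}

\begin{proof}
By \eqref{eq:B}, $\|B\|^2=\E_*^{\otimes2}\ip{YY^T-\Pi}{Y'Y'^T-\Pi'}$. As $\|\Pi\Pi'\|_{\op}\le n\rho$, this is at most $n^C\E_*^{\otimes2}\rho^2\le\tau^{n-o(n)}$.

Next, $-\E_*\Pi\le B\le Cn^2\,\E_*\Pi$ as quadratic forms. The matrix $X_iX_i^T+V_iV_i^T$ is at most the sum over $j\ne i$ of $\bigotimes_{h\ne i,j}x_hx_h^T$ tensored with the identity in position $j$. Conditioning on $k$ as above, we obtain $\|B\|_{\op}\le\|\Sigma\|_{\op}^{\,n-o(n)}$. It therefore remains to show that $\|B\|^2\ge\tau^{n+o(n)}$.

We test $B$ against the matrix $A$ which equals $I_m\otimes\Sigma^{\otimes(n-1)}$ on the payoffs of player $1$ and vanishes elsewhere. Its norm is $\|A\|=\sqrt m\,\tau^{(n-1)/2}$. Under $\P_*$ and given the other rows, a row $\xi$ of $J$ has Gaussian density tilted by $|\ip\xi\nu|$, for some unit vector $\nu$. It is thus centered, with covariance $I+\nu\nu^T$. Suppose that $d_1\ge1$. Given $(x,g)$, the matrix $G_1V_1$ is then centered, and
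\[
\E_*\big[(G_1V_1)^TG_1V_1\mid x,g\big]=mI+d_1\Theta,\qquad\Theta\ge0,\quad\Tr\Theta=1.
\]
By rotation invariance within each $T_j$, the matrix $\Theta$ is block diagonal and equals $(p_j/d_j)I$ on $T_j$. Here $(p_j)$ is a probability vector on $\{j\ne1:d_j\ge1\}$ which depends only on $d$. Put $\alpha_j=x_j^T\Sigma x_j$, and let $\beta_j=(k_j/m-\alpha_j)/d_j$ be the normalized trace of $\Sigma$ on $T_j$. Using \eqref{eq:glaw} and \eqref{eq:B}, we find that
\[
-\ip BA=\E_*\Big[d_1\sum_jp_j(\alpha_j-\beta_j)\prod_{h\ne1,j}\alpha_h\Big].
\]
Since $x_j$ has nonnegative entries, $\alpha_j\ge1/m\ge\beta_j$, so every term is nonnegative. We keep only the totally mixed profiles, which have $\P_*$-probability $e^{-O(\sqrt n)}$ by Proposition \ref{prop:mean}. On this event the $\alpha_j$ are independent with mean $\tau$, and $\alpha_j-\beta_j$ has mean $(m\tau-1)/(m-1)=4/\pi^2$. Hence $|\ip BA|\ge\tau^ne^{-O(\sqrt n)}$, and so $\|B\|^2\ge\tau^ne^{-O(\sqrt n)}$.
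\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
After diagonalizing $B$, the variable $Q$ is a weighted sum of independent centered $\chi_1^2$ variables. By Lemma \ref{lem:B} and Lyapunov's theorem, $Q/\sigma_n\Rightarrow N(0,1)$. We will show that $\E|L-1-Q|=o(\sigma_n)$.

Let $\tilde L$ be the number of good equilibria with $|Y|\le n^2$, divided by $\E\N$. The discarded equilibria have $\P_*$-probability at most $n^{-cn}$. Since $\N$ is scale invariant, $\|G\|$ has the same law under $\P_*$ as under $\P$, and so $\E_*Q^2\le e^{O(n)}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:Ltilde}
\E|L-\tilde L|=o(\sigma_n^2),\qquad\E[\tilde LQ]=\sigma_n^2+o(\sigma_n^2).
\end{equation}

We turn to $\E\tilde L^2$. The diagonal contributes at most $1/\E\N$, and pairs with $\bar r\ge1-\delta$ contribute at most $e^{-nm}$ by \eqref{eq:nearpairs}. Both are $o(\sigma_n^2)$, because $\tau>1/m>e^{-m}$.

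For the other pairs $n\rho$ is exponentially small. In the two-point formula we now condition on all of $(Y,Y')$. This replaces $K$ by the ratio $\Lambda$ of the joint Gaussian density of $(Y,Y')$ to the product of its marginals. The cross-covariance $\Pi\Pi'$ has norm at most $n\rho$. Expanding in it, we have for $|Y|,|Y'|\le n^2$
\[
\log\Lambda=\ip Y{Y'}-\tfrac12\big(|\Pi'Y|^2+|\Pi Y'|^2-\Tr\Pi\Pi'\big)+O(n^C\rho^3),
\]
and therefore
\[
\Lambda=1+\ip Y{Y'}+\tfrac12\ip{YY^T-\Pi}{Y'Y'^T-\Pi'}+O(n^C\rho^3).
\]
The error has expectation $o(\sigma_n^2)$ by \eqref{eq:rhomoment}. By \eqref{eq:B}, the first three terms have $\P_*^{\otimes2}$-expectation exactly $1+\sigma_n^2$. Restricting this expectation to $\bar r<1-\delta$ and $|Y|,|Y'|\le n^2$ changes it by at most $n^Ce^{-nm}$, in view of \eqref{eq:support}, \eqref{eq:nearpairs} and the law of $|Y|$. Hence $\E\tilde L^2\le1+\sigma_n^2+o(\sigma_n^2)$. With \eqref{eq:Ltilde}, this gives
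\[
\E(\tilde L-1-Q)^2=\E\tilde L^2-2\E\tilde L+1-2\E[\tilde LQ]+\sigma_n^2=o(\sigma_n^2).\qedhere
\]
\end{proof}

\appendix

\section{The Kac--Rice Formula}\label{app:KR}

Our equations are affine in the payoffs, so the following form of the Kac--Rice formula is enough. It is the integration formula of Shub and Smale (see \cite[Chapter 13]{bcss}).

\begin{lemma}\label{lem:area}
Let $G$ have a density $p$ on $\R^N$, and let $\mathcal Z$ be a Riemannian manifold of dimension $l$. Let $F(z)=A(z)G-b(z)\in\R^l$, where $A$ and $b$ are smooth and each $A(z)$ is surjective. Then almost surely all zeros of $F$ are nondegenerate, and for measurable $\psi\ge0$,
\[
\E\sum_{F(z)=0}\psi(G,z)=\int_{\mathcal Z}\E\big[\psi(G,z)\,|\det\nabla F(z)|\,\delta_0(F(z))\big]\,dz.
\]
Here $\E[h\,\delta_0(F(z))]$ denotes $\det(A(z)A(z)^T)^{-1/2}$ times the integral of $hp$ over the affine space $\{G:F(z)=0\}$.
\end{lemma}

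\begin{proof}
The set $\{(G,z):F(z)=0\}$ is a smooth manifold of dimension $N$. Degenerate zeros are the critical points of its projection to $\R^N$, so Sard's theorem gives the first claim. Apply the area formula to this projection, and the coarea formula to the projection to $\mathcal Z$. The ratio of the two Jacobians is $|\det\nabla F|\det(AA^T)^{-1/2}$, which gives the formula.
\end{proof}

Apply the lemma on each face to the equations $g_i\in H_i^\perp$. In affine coordinates these are $D$ polynomial equations of degree less than $n$. By B\'ezout's theorem, $\N\le(2n)^{nm}$ almost surely, for any payoff density.

If two equilibria differed in the strategy of only one player, then by convexity of the cones $\mathcal C_j$ every mixture of these two strategies would also give an equilibrium. Since $\N$ is finite, distinct equilibria almost surely satisfy $\max_i\rho_i<1$. On this set of pairs $X_i$ and $X_i'$ are linearly independent for each $i$, so Lemma \ref{lem:area} applies to pairs as well.

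\begin{proof}[Proof of Lemma \ref{lem:KR}]
For fixed $x$, the $g_i$ are independent standard Gaussian vectors. Since $[X_i,V_i]$ is an isometry, $J$ is independent of $g$ and has the law of $J_d$. By Lemma \ref{lem:area}, the intensity of $(x,g)$ at equilibria is $\Delta(d)\prod_i\varphi_m(g_i)$, with respect to volume on the face and Lebesgue measure on $\prod_i\mathcal C_i$. The conditional law of $G$ is tilted by $|\det J|$.

The integral of $\varphi_m$ over $\mathcal C_i$ is $(2\pi)^{-d_i/2}\gamma(k_i)$. The strategies with support of size $k_i$ have total volume $\binom m{k_i}2^{1-k_i}\pi^{k_i/2}/\Gamma(k_i/2)$. The product of these two numbers is $w(k_i)$. This recovers \eqref{eq:mean} and gives the description of $\P_*$.

For pairs, the intensity of $(x,g,x',g')$ is
\[
\E\big[|\det J|\,|\det J'|\;\big|\;g,g'\big]\prod_ip_{\rho_i}(g_i,g_i').
\]
Faces with $\Delta(d)=0$ may be ignored, since $\det J$ vanishes identically on them. On the other faces, dividing by the product of the one-point intensities gives \eqref{eq:K}.
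\end{proof}

\end{document}
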